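\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Zl{{\Z_\ell}}
\def\Ql{{\Q_\ell}}
\def\Fl{{\F_\ell}}
\def\G{\Gamma}
\def\K{{\mathcal K}}
\def\D{{\mathcal D}}
\def\O{{\mathcal O}}
\def\Sp{{\mathrm{Sp}}}
\def\SL{{\mathrm{SL}}}
\def\prol{{(\ell)}}
\def\cts{{\mathrm{cts}}}
\def\un{{\mathrm{un}}}
\def\ind{{\mathrm{ind}}}
\def\Ht{\widetilde{H}}
\def\Khat{\widehat{K}}
\def\Ybar{\overline{Y}}
\def\Surf{{\mathsf{Surf}}}
\def\Disk{{\mathsf{Disk}}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Emb{\operatorname{Emb}}
\newcommand\Heis{\operatorname{Heis}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\tr{\operatorname{tr}}
\newcommand\reg{\operatorname{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
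\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}

\begin{document}

\title[The Pro-$\ell$ Torelli Group]{The Pro-$\ell$ Torelli Group and the
Relative Completion of the Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\ell$ be a prime number. Hain and Matsumoto proved that, in genus at least
$3$, the kernel of the homomorphism from the pro-$\ell$ Torelli group to the
relative pro-$\ell$ completion of the mapping class group contains $\Zl$, and
that it is $\Zl$ if the Torelli group is $\ell$-regular. We determine this
kernel unconditionally. It is $\Z_\ell^2$ for every prime $\ell$, every genus
$g\ge 3$, every level, and any number of marked points and tangent vectors.
Consequently the Torelli group is never $\ell$-regular, and its lower central
quotients contain elements of every finite order.

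The second factor $\Zl$ comes from the third homology of $\Sp_g(\Zl)$. We detect
it by showing that the $\ell$-adic regulator class vanishes on the relative
completion. The proof uses the Dennis trace of the action on the homology of
configuration spaces.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\ell$ is a prime number and that $\G \to P$ is a homomorphism, with
dense image, from a discrete group to a profinite group. The {\em relative
pro-$\ell$ completion} $\G^\prol$ is the universal extension of $P$ by a
pro-$\ell$ group to which this homomorphism lifts. For trivial $P$ it is the
ordinary pro-$\ell$ completion.

Let $\G_{g,n,\vec r}$ be the mapping class group of a closed oriented surface of
genus $g$ decorated with $n$ points and $r$ non-zero tangent vectors. Indices
that are zero are dropped. This group maps onto the group $\Sp_g(\Z)$ of integral
symplectic matrices of size $2g$, with kernel the Torelli group $T_{g,n,\vec r}$.
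The suffix $[m]$ indicates the kernel of the action on homology mod $m$. We
complete $\G_{g,n,\vec r}[m]$ relative to $\Sp_g(\Zl)[m]$, and $T_{g,n,\vec r}$
relative to the trivial group.

Hain and Matsumoto \cite[Thm.~1]{hm} proved that when $g\ge 3$ the kernel of
$T_{g,n,\vec r}^\prol \to \G_{g,n,\vec r}[m]^\prol$ is central and contains
$\Zl$. They proved that it is isomorphic to $\Zl$ provided that $T_{g,n,\vec r}$
is {\em $\ell$-regular}, which means that each of its homomorphisms to a finite
$\ell$-group factors through a torsion free nilpotent quotient. They suspected
that this hypothesis holds when $\ell$ is odd and $n+r>0$, and also
\cite[\S6.1]{hm} that the symplectic group acts trivially on the kernel. Their
central subgroup has since been used by Nowak \cite{nowak} to produce quotients
of $\G_g$ that are not residually finite, but to our knowledge the kernel has not
been determined in any case. We determine it in all cases.

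\begin{bigtheorem}
\label{thm:main}
Suppose that $g\ge 3$ and $n,r\ge 0$. For every prime number $\ell$ and every
$m\ge 1$ there is an exact sequence
$$
0 \to \Z_\ell^2 \to T_{g,n,\vec r}^\prol \to \G_{g,n,\vec r}[m]^\prol
\to \Sp_g(\Zl)[m] \to 1.
$$
The subgroup $\Z_\ell^2$ of $T_{g,n,\vec r}^\prol$ does not depend on $m$, and
$\G_{g,n,\vec r}$ acts trivially on it. It is naturally isomorphic to
$\varprojlim_k H_2(\Sp_g(\Z)[\ell^k],\Zl)$.
\end{bigtheorem}

The restriction on the genus is necessary; see \cite[\S1, \S6.4]{hm}. The copy of
$\Zl$ found by Hain and Matsumoto arises from $H_2(\Sp_g(\Z))$ by way of
Deligne's central extension. The second copy arises from the continuous homology
group $H_3(\Sp_g(\Zl),\Zl)$, which has rank one. It survives in the pro-$\ell$
Torelli group for the following reason.

\begin{bigtheorem}
\label{thm:vanishing}
If $g\ge 3$ and $n,r\ge 0$, then for every prime number $\ell$ the homomorphism
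$H_3(\G_{g,n,\vec r}^\prol,\Zl) \to H_3(\Sp_g(\Zl),\Zl)$ has finite image.
\end{bigtheorem}

Theorem~\ref{thm:main} confirms the second suspicion of Hain and Matsumoto and
refutes the first. Denote the $k$th term of the lower central series by $L^k$.

\begin{bigcorollary}
\label{cor:torsion}
Suppose that $g\ge 3$ and $n,r\ge 0$. The group $T=T_{g,n,\vec r}$ is not
$\ell$-regular for any prime $\ell$. For every $e\ge 1$ and all sufficiently
large $k$, the group $T/L^kT$ has an element of order $e$ that is central in
$\G_{g,n,\vec r}/L^kT$. For every prime $\ell$, infinitely many of the groups
$L^kT/L^{k+1}T$ contain an $\Sp_g(\Z)$-invariant element of order $\ell$.
\end{bigcorollary}

For $T=T_{g,\vec 1}$, Nozaki, Sato and Suzuki \cite{nss} found torsion in
$L^kT/L^{k+1}T$ when $k$ is odd and $g\ge 3k$, while Faes, Massuyeau and Sato
\cite{fms} showed that there is none when $k=2$.

The upper bound in Theorem~\ref{thm:main} is a computation of the second
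completed homology group of $\Sp_g(\Z)$, in the sense of Calegari and Emerton.
Calegari \cite{calegari} related the stable completed homology of $\SL_d(\Z)$ to
$K$-theory. We follow his idea, and reach every $g\ge 3$ by adapting to
congruence subgroups an argument with transvections that Gaifullin
\cite{gaifullin} introduced for Torelli groups.

The lower bound uses Moriyama's representation \cite{moriyama} on the homology of
the space of configurations of $N=\ell^k$ points. This is a free module over the
group ring of the cyclic group of order $N$. The cyclic group acts freely on the
configuration space, and a Lefschetz argument shows that a component of the
Dennis trace of the representation vanishes on the completed mapping class group.
The Beilinson fiber square \cite{ammn} then shows that the regulator on
$H_3(\G_{g,2}^\prol,\Zl)$ is divisible by $N$, for every $N$. The Lefschetz
argument is modeled on the index theorem of Dwyer, Weiss and Williams \cite{dww}
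and on the observation of Naef and Safronov \cite{ns} that configuration spaces
control the trace of Whitehead torsion.

\subsection*{Conventions}
Throughout, $g\ge 3$ and $S=\Sp_g$. Homology of groups has coefficients in $\Zl$
unless others are given. The homology of a profinite group is the inverse limit
of that of its finite quotients. Inverse limits of compact modules are exact, and
we use this without comment.

\section{Completed Homology}

Suppose that $\G$ is a group whose finite index subgroups have finitely generated
homology, and that $G$ is a relative pro-$\ell$ completion of $\G$. For an open
normal subgroup $G'$ of $G$, denote its inverse image in $\G$ by $\G'$. Set
$$
\Ht_j(\G) = \varprojlim_{G'} H_j(\G').
$$
By the universal property of $G$, the kernel of $\G' \to H_1(\G',\Z/\ell^k)$ is
again the inverse image of an open normal subgroup. Hence $\Ht_1(\G)=0$, and the
limit of the Hochschild--Serre spectral sequences gives a natural exact sequence
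\begin{equation}
\label{eq:hs}
H_3(\G) \to H_3(G) \to \Ht_2(\G)_G \to H_2(\G) \to H_2(G) \to 0.
\end{equation}
This applies to mapping class groups. It also applies to $S(\Z)[m]$, whose
relative completion is $S(\Zl)[m]$ by the congruence subgroup property
\cite[Prop.~2.2]{hm}.

Now set $\G=\G_{g,n,\vec r}$ and $T=T_{g,n,\vec r}$. The sequence
$T^\prol \to \G[m]^\prol \to S(\Zl)[m]\to 1$ is exact \cite[Prop.~2.4]{hm}.
Denote the kernel of its first map by $\K[m]=\K_{g,n,\vec r}[m]$, and omit $m$
when it is $1$.

\begin{proposition}
\label{prop:boundary}
There is a natural exact sequence
$$
\Ht_2(\G[m]) \to \Ht_2(S(\Z)[m]) \overset{\partial}{\longrightarrow} \K[m] \to 0.
$$
\end{proposition}

\begin{proof}
Take $G=\G[m]^\prol$ and set $T'=T\cap \G'$. Since $T$ has dense image in the
kernel of $G \to S(\Zl)$, the group $\G'/T'$ is the intersection of $S(\Z)[m]$
with the image of $G'$. The images of the $G'$ form a basis of neighborhoods of
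$1$ in $S(\Zl)$. So it suffices to identify the limit of the third terms of the
exact sequences
$$
H_2(\G') \to H_2(\G'/T') \to H_1(T')_{\G'} \to H_1(\G').
$$
The group $T$ is finitely generated, and conjugation extends to a continuous
action of $G$ on $T^\prol$ \cite[Prop.~3.4]{hm}. Since $T'$ is normal of
$\ell$-power index in $T$, its pro-$\ell$ completion is the inverse image
$\overline{T'}$ of $G'$ in $T^\prol$. The third term is therefore the quotient of
$\overline{T'}$ by the closure of $[G',\overline{T'}]$. The groups
$\overline{T'}$ intersect in $\K[m]$. The closures of the $[G',\overline{T'}]$
intersect trivially, because the action is continuous.
\end{proof}

\section{The Completed Homology of the Symplectic Group}

In this section we compute the source of $\partial$.

\begin{theorem}
\label{thm:symplectic}
The group $\Ht_2(S(\Z))$ is isomorphic to $\Z_\ell^2$, with trivial action of
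$S(\Zl)$. The map $H_3(S(\Zl)) \to \Ht_2(S(\Z))$ has finite kernel. For all
$m\ge 1$, the map $\Ht_2(S(\Z)[m]) \to \Ht_2(S(\Z))$ is surjective.
\end{theorem}

Most of the work is to bound the dimension of $\Ht^2$, where
$$
\Ht^j = \varinjlim_k H^j(S(\Z)[\ell^k],\Fl).
$$
Let $I^\bullet$ be an injective resolution of $\Fl$ over the group algebra of
$S(\Z[1/\ell])$. Denote by $I^\bullet_\infty$ the subcomplex of elements fixed by
some $S(\Z)[\ell^k]$. Its cohomology is $\Ht^\bullet$. Since $S(\Z[1/\ell])$ is
dense in $S(\Ql)$, it is a complex of discrete $S(\Ql)$-modules. In particular,
$S(\Ql)$ acts on $\Ht^2$.

\subsection{Triviality of the action}

Suppose that $W$ is a free $\Z_{(\ell)}$-module of finite rank with a unimodular
alternating form $\omega$. Denote by $\Heis(W)$ the set $W\times\Z_{(\ell)}$ with
the product
$$
(w,z)(w',z')=(w+w',z+z'+\omega(w,w')).
$$
The next lemma has an analogue for extraspecial groups, due to Okay \cite{okay}.

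\begin{lemma}
\label{lem:heis}
If $W$ has rank $\ge 4$, then $\Heis(W)$ is presented by the generators
$[w]=(w,0)$ and the relations $[w][w']=[w+w']$ for $\omega(w,w')=0$.
\end{lemma}

\begin{proof}
In the group with this presentation, set $c(w,w')=[w][w'][w+w']^{-1}$. If $u$ is
orthogonal to $w$ and $w'$, then $[u]$ commutes with the three factors, so that
adding $u$ to either argument does not change $c(w,w')$.

Suppose that $\omega(w,w')\ne 0$. Choose a symplectic basis
$e_1,f_1,e_2,f_2,\dots$ with $w'=bf_1$. Write $w=ae_1+zf_1+w_0$, where $w_0$ is
orthogonal to $e_1$ and $f_1$. Consecutive terms of the sequence
$$
w,\quad ae_1+zf_1,\quad ae_1+zf_1+e_2,\quad ae_1+azf_2,\quad ae_1
$$
are orthogonal and have the same pairing with $w'$. Hence $c(w,w')$ depends only
on $w'$ and $\omega(w,w')$. In the same way, it depends only on $w$ and
$\omega(w,w')$. Therefore
$$
c(w,w') = c(ae_1+e_2,bf_1) = c(ae_1+e_2,abf_2) = c(e_2,abf_2).
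$$
For $\omega(e,f)=1$ and $x\in\Z_{(\ell)}$, the element $c(e,xf)$ is independent
of $f$. It is also independent of $e$, since any two vectors that are independent
mod $\ell$ have a common partner $f$. Call it $c(x)$. Then
$c(w,w')=c(\omega(w,w'))$ for all $w,w'$.

Each $c(x)$ is central, as $e$ and $f$ can be chosen orthogonal to any given
vector. Expanding $[e][xf][yf]$ in two ways gives $c(x)c(y)=c(x+y)$. Thus the
$c(x)$ form a central subgroup with quotient $W$. Since $c(x)$ maps to $(0,x)$ in
$\Heis(W)$, the result follows.
\end{proof}

\begin{proposition}
\label{prop:trivial}
The group $S(\Ql)$ acts trivially on $\Ht^2$.
\end{proposition}

\begin{proof}
Write $\Z^{2g}=\Z e\oplus W_\Z\oplus \Z f$, where $\omega(f,e)=1$ and $W_\Z$ is
orthogonal to $e$ and $f$. Set $W=W_\Z\otimes\Z_{(\ell)}$, which has rank
$2g-2\ge 4$. For $N=\ell^k>1$ set
$$
\Omega = \{ae+Nw+N^2zf : a\equiv 1 \bmod N,\ w\in W_\Z,\ z\in \Z\}.
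$$
Let $X$ be the simplicial complex whose simplices are the finite sets of pairwise
orthogonal elements of $\Omega$. The map $\Omega \to \Heis(W)$ given by
$(w/a,z/a)$ is surjective. Two vectors are orthogonal if and only if their images
$h,h'$ satisfy $h^{-1}h'\in W\times\{0\}$. So $X$ is homotopy equivalent to the
flag complex of the Cayley graph of $\Heis(W)$ for the generators $[w]$. By
Lemma~\ref{lem:heis}, $X$ is simply connected.

Let $\Lambda$ be the stabilizer of $\Omega$ in $S(\Z)[N]$. It contains
$S(\Z)[N^2]$, because $\Omega+N^2\Z^{2g}=\Omega$. Since $\omega(\Omega,\Omega)
\subseteq N^2\Z$, the transvection $\tau_v$ along any $v\in\Omega$ preserves
$\Omega$. It therefore normalizes $\Lambda$ and lies in $\tau_e\Lambda$.

We now argue as in \cite[\S3]{gaifullin}. The element $\tau_e$ acts on the
spectral sequence
$$
E_1^{ij} = \prod_\sigma H^j(\Lambda_\sigma,\Fl) \Longrightarrow
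H^{i+j}_\Lambda(X,\Fl),
$$
where $\sigma$ runs over representatives of the orbits of ordered $i$-simplices.
If $v$ is a vertex of $\sigma$, then $\tau_v$ fixes $\sigma$ and centralizes
$\Lambda_\sigma$. Hence $\tau_e$ acts trivially on $E_1$, and $(\tau_e-1)^3$
annihilates $H^2_\Lambda(X,\Fl)$. This group contains $H^2(\Lambda,\Fl)$, as $X$
is simply connected. Letting $N$ grow, we see that $\tau_e^{\ell^2}$ acts
trivially on $\Ht^2$. A normal subgroup of $S(\Ql)$ that is not central is the
whole group.
\end{proof}

\subsection{The third cohomology of $S(\Ql)$}

Denote by $J^\delta$ a topological group $J$ made discrete.

\begin{lemma}
\label{lem:comparison}
The map $H^3_\cts(S(\Ql),\Fl) \to H^3(S(\Ql)^\delta,\Fl)$ is injective.
\end{lemma}

\begin{proof}
Suppose that an $\ell$-adic Lie group $J$ acts on an $\ell$-adic manifold $X$.
Let $E(J,X)$ be the quotient of the standard complex of all functions
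$J^\bullet\times X \to \Fl$ by its subcomplex of locally constant functions. Call
$(J,X)$ {\em tame} if $E(J,X)$ has no cohomology in degrees $\le 2$. Call $J$
tame if this holds when $X$ is a point. We use three consequences of Shapiro's
lemma and the Hochschild--Serre spectral sequence.
\begin{enumerate}
\item If a closed subgroup $J'$ is tame, so is $(J,J/J')$.
\item A split algebraic extension of a tame group by a unipotent group is tame.
Indeed, $\Q_\ell^d$ is acyclic as a discrete group because it is uniquely
divisible. It is acyclic as a topological group because restriction from a
lattice $L$ to $\ell L$ kills all cohomology of positive degree.
\item The product of a tame group with $\{\pm1\}$ or $\Q_\ell^\times$ is tame,
since each of these has the same finite cohomology groups in the two theories.
\end{enumerate}

We prove by induction on $h\ge 1$ that $J=\Sp_h(\Ql)$ is tame. Let $X_j$ be the
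space of $(j+1)$-tuples of lines in $\Q_\ell^{2h}$ no two of which are orthogonal
and, when $h\ge 2$, no three of which lie in a plane. The augmented complex
$\Z[X_\bullet]$ has a contraction $s$ that is locally an integral combination of
continuous maps. To construct it, define $s(x)$ inductively to be the cone on the
cycle $x-s(\partial x)$ whose vertex is a general line. That line can be chosen
to be locally constant in $x$. The transpose of $s$ preserves local constancy, so
$E(J,\mathrm{pt})$ is quasi-isomorphic to the total complex of $E(J,X_\bullet)$.

It remains to see that $(J,X_j)$ is tame for $j\le 2$. By Witt's theorem, $X_0$
and $X_1$ are single orbits. Their stabilizers have Levi factor
$\Q_\ell^\times\times\Sp_{h-1}(\Ql)$. The orbits on $X_2$ are classified by the
square class of $\omega(v_0,v_1)\omega(v_1,v_2)\omega(v_2,v_0)$, where $v_i$
spans the $i$th line. They are open and finite in number. Their stabilizers have
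Levi factor $\{\pm1\}\times\Sp_{h-2}(\Ql)$, or $\{\pm 1\}$ when $h=1$. Now apply
(1)--(3).
\end{proof}

\begin{lemma}
\label{lem:h3}
The kernel of $H^3(S(\Ql)^\delta,\Fl) \to H^3(S(\Z[1/\ell]),\Fl)$ has dimension
at most $1$ when $\ell$ is odd, and at most $2$ when $\ell=2$.
\end{lemma}

\begin{proof}
For an infinite field $F$, the groups $H_j(\Sp_h(F),\Sp_{h-1}(F);\Z)$ vanish when
$j<2h$ \cite[Thm.~1.1]{schlichting}. So $H^3(S(\Ql)^\delta,\Fl)=H^3(Z,\Fl)$,
where $Z$ is the $\ell$-completion of the simply connected space
$B\Sp_\infty(\Ql)^{\delta,+}$.

The $\ell$-completed hermitian $K$-theory of $\Ql$ satisfies Galois descent in
degrees $\ge 2$. For $\ell=2$ this is \cite[Thm.~2.7]{bkso}. For odd $\ell$ it is
a summand of the same statement for algebraic $K$-theory. Over
$\overline{\Q}_\ell$ the homotopy groups are those of the completed topological
space $B\Sp$ \cite{karoubi}: they vanish in degrees $1,2,3$, while $\pi_4=\Zl(2)$
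and $\pi_5=\pi_4\circ\eta$, where $\eta$ is the Hopf map. Since $\Ql$ has
cohomological dimension $2$, it follows that $\pi_2Z=H^2(\Ql,\Zl(2))$, that
$$
H^2(\Ql,\pi_5) \to \pi_3Z \to H^1(\Ql,\Zl(2)) \to 0
$$
is exact, and that the image of its first map is $\pi_2Z\circ\eta$. The Hurewicz
map $\pi_3Z\to H_3(Z,\Z)$ is surjective and kills this image. Thus $H_3(Z,\Z)$ is
a quotient of $H^1(\Ql,\Zl(2))$. By universal coefficients,
$$
\dim H^3(Z,\Fl) \le \dim H^1(\Ql,\Fl(2)).
$$
By local duality and Tate's Euler characteristic formula, the right-hand side is
$1$ for $\ell\ge 5$, is $2$ for $\ell=3$, and is $3$ for $\ell=2$.

It remains to show that restriction to $S(\Z[1/\ell])$ is non-zero for
$\ell=2,3$. For an infinite field $F$ there is a natural map
$H_3(\SL_\infty(F),\Z)\to K_3^\ind(F)$ \cite{suslin}. For $F=\C$ it is injective
on the third homology of each finite cyclic subgroup of $\SL_2(\C)$
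\cite{dupont-sah,sah}. For $\ell=2,3$ the torsion subgroup of $K_3^\ind(\Ql)$ is
$H^0(\Ql,\Q/\Z(2))=\Z/24$ \cite{levine}.

If $\ell=3$, a subgroup of order $3$ of $\SL_2(\Z)$ therefore gives an element of
order $3$ in $K_3^\ind(\Q_3)$. Suppose that $\ell=2$. The $2$-primary part of
$H_3(\SL_2(\Z[1/2]),\Z)$ is cyclic of order $8$ \cite{adem-naffah}. It injects
into $K_3^\ind(\Q_2)$, because the third homology of a cyclic subgroup of order
$4$ of $\SL_2(\Z)$ does. In both cases we have a class in $H_3(S(\Z[1/\ell]),\Z)$
whose image in $K_3^\ind(\Ql)$ is not divisible by $\ell$. Its image in
$H_3(S(\Ql)^\delta,\Fl)$ is thus non-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symplectic}}

We use the following facts from \cite{bcrr}. The group $S(\Z)$ is perfect, and
$H_2(S(\Z),\Z)$ is $\Z$ for $g\ge 4$ and $\Z\oplus\Z/2$ for $g=3$. The group
$H^2(S(\Z),\F_2)$ is spanned by the metaplectic double cover and, for $g=3$, the
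exceptional double cover of $S(\F_2)$. Both are inflated from $S(\Z/4)$. Hence
the cokernel of the first map of the Hochschild--Serre sequence
$$
H^2_\cts(S(\Zl),\Fl) \to H^2(S(\Z),\Fl) \to \Ht^2
\overset{d_3}{\longrightarrow} H^3_\cts(S(\Zl),\Fl)
$$
has dimension at most $1$, and vanishes when $\ell=2$.

Since $\Ht^1=0$, the sequence of discrete $S(\Ql)$-modules
$$
0 \to \Fl \to I^0_\infty \to I^1_\infty \to
\ker\{I^2_\infty\to I^3_\infty\} \to \Ht^2 \to 0
$$
is exact. By Proposition~\ref{prop:trivial}, its connecting homomorphisms define
a map $\delta : \Ht^2 \to H^3_\cts(S(\Ql),\Fl)$ that lifts $\pm d_3$. The image
of $\delta$ restricts to zero on $S(\Z[1/\ell])$, because $I^\bullet_\infty$ maps
equivariantly to the resolution $I^\bullet$. By Lemmas~\ref{lem:comparison} and
\ref{lem:h3}, $\delta$ has rank at most $1$ for odd $\ell$ and at most $2$ for
$\ell=2$. Thus $\dim\Ht^2\le 2$ for every $\ell$. Since
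$\Ht^2=\Hom_\cts(\Ht_2(S(\Z)),\Fl)$, Nakayama's lemma shows that $\Ht_2(S(\Z))$
is generated by two elements. The perfect group $S(\Zl)$ acts trivially on its
reduction mod $\ell$. It therefore acts through a pro-$\ell$ group, and so
trivially.

For a compact $\ell$-adic Lie group $J$, the $\Zl$-modules $H_j(J)$ are finitely
generated, and there is a natural isomorphism \cite[V.2.4]{lazard}
\begin{equation}
\label{eq:lazard}
\Hom_\Zl(H_j(J),\Ql) \cong H^j(\operatorname{Lie} J,\Ql)^J.
\end{equation}
So $H_2(S(\Zl))$ is finite, and $H_3(S(\Zl))$ has rank one, detected by the
cocycle $\tr(X[Y,Z])$. This cocycle extends to $\SL_d(\Zl)$ for all large $d$,
and $H_3(\SL_d(\Z),\Q)=0$ for large $d$ \cite{borel}. Hence
$H_3(S(\Z))\to H_3(S(\Zl))$ has finite image. By (\ref{eq:hs}), the map
$H_3(S(\Zl))\to\Ht_2(S(\Z))$ has finite kernel and $\Ht_2(S(\Z))$ has rank $2$.
Having two generators, it is isomorphic to $\Z_\ell^2$.

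Finally, let $m'$ be the part of $m$ prime to $\ell$. Since $\Ht_1(S(\Z)[m])=0$,
the spectral sequences of the normal subgroups $S(\Z)[m'\ell^k]$ of
$S(\Z)[\ell^k]$ give an exact sequence
$$
\Ht_2(S(\Z)[m]) \to \Ht_2(S(\Z)) \to H_2(S(\Z/m'))
= \bigoplus_{p\mid m'} H_2(S(\F_p)).
$$
The last group vanishes, because the Schur multiplier of $S(\F_p)$ is a $p$-group
\cite{steinberg}. \qed

\section{Regulators and Traces}

\subsection{The regulator}

Suppose that $B$ is a $\Zl$-order in a finite product $B_\Q$ of finite extensions
of $\Ql$. Denote the homotopy groups of its $\ell$-completed $K$-theory by
$\Khat_j(B)$. Its Hochschild, cyclic, negative cyclic and periodic homology will
also be $\ell$-completed. We need two results.
\begin{enumerate}
\item $\Khat_3(B) = \varprojlim_k K_3(B/\ell^k)\otimes\Zl$, a limit of finite
groups \cite[Thm.~C]{hesselholt-madsen}.
\item There is a natural isomorphism $\Khat_3(B)\otimes\Q \cong
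HC_2(B)\otimes\Q$ of $\Ql$-vector spaces whose composite with the boundary map to
$HC^-_3(B)\otimes\Q$ is the Goodwillie--Jones trace. This is the Beilinson fiber
square \cite[Thm.~A]{ammn}, combined with the finiteness of the higher $K$-groups
of $B/\ell$.
\end{enumerate}
Composing (2) with the periodicity map $HC_2 \to HC_0$ gives a natural map
$$
\reg : \Khat_3(B) \to B_\Q.
$$
It is non-zero for $B=\Zl$.

For a profinite group $J$, denote by $\pi_3^s(J)$ the inverse limit of the groups
$\pi_3(\Sigma^\infty BJ')\otimes\Zl$ over the finite quotients $J'$ of $J$. By
(1), a continuous representation of $J$ on a free $B$-module $M$ of finite rank
induces a map $\pi_3^s(J)\to\Khat_3(B)$. The Atiyah--Hirzebruch spectral sequence
shows that the kernel and cokernel of $\pi_3^s(J)\to H_3(J)$ are killed by $4$.
So $\reg$ induces a map
$$
\reg_M : H_3(J) \to B_\Q.
$$

\begin{lemma}
\label{lem:cocycle}
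For $J=\SL_d(B)$ with $d\ge 2$, the regulator corresponds under (\ref{eq:lazard})
to a cocycle $\phi_B(\tr(X[Y,Z]))$, where $\phi_B$ is a $\Ql$-linear endomorphism
of $B_\Q$. There is a constant $\beta\in\Q_\ell^\times$, independent of $B$ and
$d$, such that $\phi_B(x)=\beta x$ whenever the component of $x$ in each field
factor of $B_\Q$ lies in $\Ql$.
\end{lemma}

\begin{proof}
The third cohomology of a semisimple Lie algebra is isomorphic to its space of
invariant symmetric forms. Each such form on the $\Ql$-Lie algebra
$\mathfrak{sl}_d(B_\Q)$ is uniquely a linear function of $\tr(XY)$. This defines
$\phi_B$, and uniqueness shows that it is natural in $B$ and independent of $d$.
Let $\beta$ be the scalar $\phi_\Zl$. The formula for $\phi_B(x)$ follows from
naturality for the maps from $B$ and from $\Zl$ to the ring of integers of each
field factor.

If $d$ is large, then $K_3(\Z/\ell^k)=\pi_3(B\SL_d(\Z/\ell^k)^+)$ for all $k$, by
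homological stability for local rings. The plus construction does not change
stable homotopy groups, so $\pi_3^s(\SL_d(\Zl))\to\Khat_3(\Zl)$ is surjective.
Hence $\beta\ne 0$.
\end{proof}

\subsection{Group rings of cyclic groups}

From now on, $N=\ell^k>1$ and $C$ is a cyclic group of order $N$ with generator
$t$. Set $A=\Zl[C]$ and $R=\Z/N$. The cyclic bar complex of $A$ is a direct sum
of complexes indexed by the elements of $C$. We indicate the summand indexed by
$t$, and the coefficient of $t$ in an element of $A_\Q$, by a subscript $t$. In
particular,
$$
HH_3(A)_t = H_3(C,\Zl) = H_3(C,R) \cong R.
$$

\begin{lemma}
\label{lem:divisible}
If the Dennis trace of $y\in\Khat_3(A)$ has zero component in $HH_3(A)_t$, then
$\reg(y)_t \in N^2\Zl$.
\end{lemma}

\begin{proof}
The groups $HC_\bullet(A)_t$ are the $\R/\Z$-equivariant homology of the
component of $t$ in the free loop space of $BC$ \cite{burghelea}. The homotopy
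quotient of this component is the classifying space of the group
$(\R\times C)/\langle(1,t^{-1})\rangle = \R/N\Z$, which maps to $\R/\Z$ with
degree $N$. So $HC_j(A)_t$ is $\Zl$ for even $j\ge 0$ and zero for odd $j$, and
the periodicity maps are multiplication by $N$.

It follows that $HP_\bullet(A)_t=0$, so that $HC_2(A)_t\to HC_3^-(A)_t$ is an
isomorphism. Let $u\in HC_2(A)_t=\Zl$ correspond to the $t$-component of the
Goodwillie--Jones trace of $y$. By (2), $\reg(y)_t=Nu$. The $t$-component of the
Dennis trace of $y$ is the image of $u$ in $HH_3(A)_t$. By Connes' exact
sequence, this vanishes only if $N$ divides $u$.
\end{proof}

\subsection{A description of the Dennis trace}

Suppose that a profinite group $J$ acts continuously on a free $R[C]$-module $M$
of finite rank. Set $M^*=\Hom_R(M,R)$, and let $C$ act diagonally on
$M\otimes M^*=\End_R(M)$. This is a free $R[C]$-module, so the norm identifies
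its complex of homotopy orbits $(M\otimes M^*)_{hC}$ with $\End_{R[C]}(M)$.
Define $\tr_t : M\otimes M^*\to R$ by $v\otimes f\mapsto f(t^{-1}v)$. In the
derived category of discrete $R[J]$-modules we have the morphism
$$
\theta_M : R \overset{\mathrm{id}_M}{\longrightarrow} \End_{R[C]}(M)
\simeq (M\otimes M^*)_{hC} \overset{\tr_t}{\longrightarrow} R_{hC}.
$$

\begin{lemma}
\label{lem:dennis}
If $\theta_M=0$, then the component $H_3(J,R)\to H_3(C,R)$ at $t$ of the Dennis
trace of $M$ vanishes.
\end{lemma}

\begin{proof}
The Hochschild complex of an $R[C]$-bimodule computes the homotopy orbits of the
conjugation action of $C$. Identify $M^*$ with $\Hom_{R[C]}(M,R[C])$. Then
$\tr_t$ is the coefficient of $t$ in the evaluation map $M\otimes M^*\to R[C]$.
Choose an $R[C]$-basis $e_i$ of $M$, with dual basis $e_i^*$. The map
$R\to(M\otimes M^*)_{hC}$ is represented by the equivariant chain map
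$$
(\gamma_0,\dots,\gamma_j) \mapsto \sum_{i_0,\dots,i_j} \gamma_0e_{i_0}\otimes
(\gamma_0^{-1}\gamma_1)_{i_0i_1}\otimes\dots\otimes
(\gamma_{j-1}^{-1}\gamma_j)_{i_{j-1}i_j}\otimes e_{i_j}^*\gamma_j^{-1}
$$
from the bar resolution of a finite quotient of $J$ to
$M\otimes R[C]^{\otimes\bullet}\otimes M^*$. Its composite with evaluation is
$\tr(\gamma_j^{-1}\gamma_0\otimes\gamma_0^{-1}\gamma_1\otimes\dots\otimes
\gamma_{j-1}^{-1}\gamma_j)$, which is the Dennis trace \cite[\S8.4]{loday}. Since
$N=0$ in $R$, the complex $R_{hC}$ is the sum of its homology groups. So
$\theta_M$ has a component in $H^3_\cts(J,H_3(C,R))$, and this class induces the
map in the statement.
\end{proof}

\section{Configuration Spaces}

In this section $\Sigma$ is a closed oriented surface of genus $g$ with two
marked points $a$ and $b$. Set $\G=\G_{g,2}$, $G=\G^\prol$ and
$H=H_1(\Sigma,\Z)$. We regard $C$ as the subgroup of the symmetric group
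$\mathfrak S_N$ generated by an $N$-cycle $t$.

\subsection{Moriyama's representations}

Set $X=\Sigma-\{b\}$. Let $D_j\subset X^j$ be the set of tuples that have two
equal entries or an entry equal to $a$. Following \cite{moriyama}, set
$$
M_j = H_j(X^j,D_j;\Z).
$$
This is a representation of $\G\times\mathfrak S_j$. The pair $(X^j,D_j)$ is a
homotopy functor of the pointed space $(X,a)$, so its homology can be computed by
replacing $X$ by a wedge of $2g$ circles. Then $X^j-D_j$ is a finite union of
open $j$-cells that are permuted freely by $\mathfrak S_j$. So the homology of
the pair is concentrated in degree $j$, and $M_j$ is a free
$\Z[\mathfrak S_j]$-module of finite rank.

\begin{proposition}
\label{prop:moriyama}
The action of $\G$ on the free $A$-module $M=M_N\otimes\Zl$ extends continuously
to $G$. As functions on $H_3(G)$,
$$
(\reg_M)_t = (-1)^{N-1}N(1-\ell^{-2})\,\reg_{H\otimes\Zl}.
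$$
\end{proposition}

\begin{proof}
The homology of $X^N$ relative to the tuples with an entry equal to $a$ is
$H^{\otimes N}$, in degree $N$. Filtering by the number of distinct entries gives
an exact sequence
$$
0 \to H^{\otimes N} \to M_N \to \bigoplus M_{N-1} \to \bigoplus M_{N-2} \to
\dots \to M_1 \to 0,
$$
with one copy of $M_j$ for each partition of $\{1,\dots,N\}$ into $j$ blocks. The
same holds with any positive integer in place of $N$. By induction, $\G[\ell]$
acts unipotently on each $M_j/\ell$. This proves the first assertion.

Let $\gamma\in\G$, and denote a $j$-cycle by $s_j$. For each divisor $j$ of $N$,
exactly one partition into $j$ blocks is fixed by $s_N$, which permutes its
blocks cyclically. No other partition is fixed. Because of Koszul signs, the
trace of $s_N\gamma$ on $H^{\otimes N}$ is $(-1)^{N-1}\tr(\gamma^N|H)$. Hence
$$
\sum_{j\mid N}(-1)^{j-1}\tr(s_j\gamma|M_j) = \tr(\gamma^N|H).
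$$
Subtracting the same identity for $N/\ell$ gives
$$
\tr(t^{-1}\gamma|M_N) = (-1)^{N-1}
\big(\tr(\gamma^N|H)-\tr(\gamma^{N/\ell}|H)\big).
$$
Since $\G$ is perfect, $G$ maps to $\SL_A(M)\times S(\Zl)$. Its image $J$ is a
compact $\ell$-adic Lie group, and the last identity holds on $J$ by continuity.
Substitute $\gamma=\exp \xi$, take quadratic terms and polarize. This shows that
for $\xi,\xi'\in\operatorname{Lie}J$,
$$
\tr_A(\xi\xi'|M)_t = \frac1N\tr_\Zl(t^{-1}\xi\xi'|M)
= (-1)^{N-1}N(1-\ell^{-2})\tr(\xi\xi'|H).
$$
Both $\xi$ and $\xi'$ commute with $\mathfrak S_N$, and every automorphism of $C$
is conjugation by an element of $\mathfrak S_N$. So $\tr_A(\xi\xi'|M)\in\Ql[C]$
is invariant under the automorphisms of $C$, and its value at each character of
$C$ lies in $\Ql$. By Lemma~\ref{lem:cocycle}, $\phi_A$ multiplies it by $\beta$.
The two sides of the asserted identity therefore correspond to the same cocycle
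on $\operatorname{Lie}J$, and (\ref{eq:lazard}) completes the proof.
\end{proof}

\subsection{Continuous actions}

We will show geometrically that $\theta_{M_N\otimes R}$ vanishes on $\G$. To
obtain its vanishing on $G$, we need to know that constructions which are local
on the surface are $G$-equivariant. We use the formalism of manifold calculus
\cite{bw}. Derived categories are regarded as $\infty$-categories, and colimits
are homotopy colimits. Denote singular chains with coefficients in $R$ by $\Ch$.

Let $\Surf$ be the topological category of oriented smooth surfaces without
boundary with two distinct marked points $a,b$. Its morphisms are the open
embeddings that preserve the orientation and each marked point. Let $\Disk$ be
the full subcategory of finite disjoint unions of open disks in which $a$ and $b$
lie in different components. A surface $U$ defines a functor
$E_U=\Ch\Emb(-,U)$ on $\Disk^{\mathrm{op}}$. For each functor $F:\Surf\to D(R)$
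there is a natural map from the coend
$$
E_U\otimes_\Disk F \to F(U).
$$
It is an equivalence for $U$ in $\Disk$, by Yoneda's lemma. Call $F$ {\em local}
if it is an equivalence for $U=\Sigma$.

\begin{lemma}
\label{lem:local}
Suppose that $Z$ is a continuous functor from $\Surf$ to spaces, with a natural
map $Z(U)\to U^j$ for some $j\ge 0$. Suppose that $Z(V)$ is the inverse image of
$V^j$ in $Z(\Sigma)$ for each open $V\subseteq\Sigma$ containing $a$ and $b$.
Then $\Ch Z$ is local.
\end{lemma}

\begin{proof}
Let $\O$ be the poset of open subsets of $\Sigma$ that are objects of $\Disk$.
Those that contain a given finite set form a cofiltered poset. By Lurie's
Seifert--van Kampen theorem \cite[Thm.~A.3.1]{lurie}, $Z(\Sigma)$ is the colimit
of the $Z(V)$ for $V\in\O$. For $V_0$ in $\Disk$, the space $\Emb(V_0,U)$ is
naturally equivalent to a space of framed configurations in $U$, to which the
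same argument applies. So $E_\Sigma$ is the colimit of the $E_V$. The map in
question is therefore the colimit of the equivalences
$E_V\otimes_\Disk\Ch Z\to\Ch Z(V)$.
\end{proof}

The group of automorphisms of $\Sigma$ in $\Surf$ is homotopy equivalent to $\G$,
so each $F(\Sigma)$ is an object of $D(R[\G])$. Denote the derived category of
discrete $R[G]$-modules by $\D$.

\begin{proposition}
\label{prop:descent}
There is an exact functor $F\mapsto\widehat F$ from functors $\Surf\to D(R)$ to
$\D$ such that, for local $F$, the restriction of $\widehat F$ to $\G$ is
naturally equivalent to $F(\Sigma)$.
\end{proposition}

\begin{proof}
It suffices to lift $E_\Sigma : \Disk^{\mathrm{op}}\to D(R[\G])$ to a functor
$\widehat E$ with values in $\D$. We can then set
$\widehat F=\widehat E\otimes_\Disk F$, since restriction to $\G$ preserves
colimits.

If $V$ is an object of $\Disk$ with $j$ components, the homotopy quotient of
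$\Emb(V,\Sigma)$ by the automorphisms of $\Sigma$ is a classifying space of
$\G_{g,\vec\jmath}$. These quotients thus form a diagram, indexed by
$\Disk^{\mathrm{op}}$, in the $2$-category of connected groupoids over $B\G$.
Relative pro-$\ell$ completion is functorial for such groupoids. It gives a
diagram of profinite groupoids $p_V : B\G_{g,\vec\jmath}^\prol\to BG$, and hence
a functor $V\mapsto \mathbf Rp_{V*}R$ from $\Disk$ to $\D$. After restriction to
$\G$ there is a natural base change map from $\mathbf Rp_{V*}R$ to the cochains
of $\Emb(V,\Sigma)$. On cohomology it is
\begin{equation}
\label{eq:good}
H^\bullet_\cts(\ker\{\G_{g,\vec\jmath}^\prol\to G\},R) \to
H^\bullet(\ker\{\G_{g,\vec\jmath}\to\G\},R).
\end{equation}
The kernels of the maps
$$
\G_{g,\vec\jmath}\to\G_{g,j}\to\G_{g,j-1}\to\dots\to\G_{g,2}
$$
are $\Z^j$ and finitely generated free groups. By \cite[Props.~3.1 and 3.3]{hm},
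the kernels of the completed maps are their pro-$\ell$ completions. A finitely
generated free or free abelian group has the same cohomology as its pro-$\ell$
completion, for every finite $\ell$-primary module over the completion. Repeated
use of the Hochschild--Serre spectral sequence shows that (\ref{eq:good}) is an
isomorphism of finite groups.

So $\mathbf Rp_{V*}R$ lifts the cochains of $\Emb(V,\Sigma)$. It lies in the
bounded derived category of finite $R[G]$-modules, a full subcategory of $\D$.
Define $\widehat E(V)$ to be its Pontryagin dual.
\end{proof}

\subsection{A Lefschetz theorem}

\begin{proposition}
\label{prop:lefschetz}
For $M=M_N\otimes R$, the morphism $\theta_M$ is zero in $\D$.
\end{proposition}

\begin{proof}
For $U$ in $\Surf$, let $Y=Y(U)$ be the space of ordered configurations of $N$
distinct points of $U-\{a,b\}$. Let $\Ybar$ be the fiber over $(a,b)$ of the real
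Fulton--MacPherson space \cite{sinha} of $N+2$ points of $U$. It is an oriented
$2N$-manifold with corners whose interior is $Y$. It is proper over $U^N$ and is
a continuous functor of $U$. The group $C$ preserves its orientation. It acts
freely, also on the boundary, because no non-trivial permutation of distinct
points of a plane is induced by a translation and a positive scaling.

Let $\partial''$ be the union of the closed boundary faces of $\Ybar$ on which
some points collide with $b$. Let $\partial'$ be the union of the remaining
closed faces. Take $U=\Sigma$ for the moment. Deleting $\partial''$ does not
change the homology of $(\Ybar,\partial')$. The resulting pair maps to
$(X^N,D_N)$ by a proper relative homeomorphism. So the homology of
$(\Ybar,\partial')$ with coefficients in $R$ is $M$, in degree $N$. By
Poincar\'e--Lefschetz duality, that of $(\Ybar,\partial'')$ is $M^*$, in degree
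$N$.

Define functors of $U$ with $C$-action by
$$
P = \Ch(\Ybar,\partial\Ybar), \qquad
Q = \Ch(\Ybar\times\Ybar,\ \partial'\times\Ybar\cup\Ybar\times\partial'').
$$
By Lemma~\ref{lem:local}, $P$, $Q$ and the constant functor $R$ are local. The
homology of $Q(\Sigma)$ is $M\otimes M^*$, in degree $2N$. The diagonal induces a
map $\Delta : P\to Q$. For $U=\Sigma$ it takes the fundamental class to
$\pm\mathrm{id}_M$.

Next we realize $\tr_t$ by a natural transformation. Set
$Z=\{(ty,y):y\in\Ybar\}$. Let $Q'\subset Q$ be the chains of the pair that
defines $Q$ with $Z$ removed. Deleting the faces $\partial''\times\Ybar$ and
$\Ybar\times\partial'$ changes the homology of neither $Q$ nor $Q'$. After this
deletion, what remains of $Z$ lies in $Y\times Y$. By excision and the Thom
isomorphism,
$$
H_j(Q/Q') \cong H_j(Y\times Y,\,Y\times Y-Z;\,R) \cong H_{j-2N}(Y,R).
$$
Projection to the lowest homology group, followed by the augmentation, gives a
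natural $C$-equivariant map
$$
\epsilon : Q \to Q/Q' \to R[2N].
$$
For $U=\Sigma$ it takes a class in $M\otimes M^*$ to its intersection number with
$Z$, so it induces $\pm\tr_t$. Since $C$ acts freely on $\Ybar$, the diagonal
misses $Z$. Hence $\Delta$ factors through $Q'$, and $\epsilon\circ\Delta$ is
null as a $C$-equivariant natural transformation.

Proposition~\ref{prop:descent} now gives $C$-equivariant maps
$$
\widehat P \to \widehat Q \to \widehat R[2N]
$$
in $\D$ whose composite is null. Homology groups can be computed after
restriction to $\G$, which is dense in $G$. Both $\widehat Q$ and
$\widehat R[2N]$ have homology only in degree $2N$. So the second map is the
shift of the map $\pm\tr_t : M\otimes M^*\to R$ of $R[G\times C]$-modules.

Pass to homotopy orbits under $C$. The homology of $\widehat P_{hC}$ is that of
the compact connected oriented manifold $\Ybar(\Sigma)/C$ relative to its
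boundary. It vanishes above degree $2N$, and is the trivial module $R$ in degree
$2N$. Truncation gives a map $R[2N]\to\widehat P_{hC}$ in $\D$. Its composite to
$\widehat Q_{hC}\simeq\End_{R[C]}(M)[2N]$ is determined by its effect on
homology. This is $\pm\mathrm{id}_M$, since transfer takes the fundamental class
of $\Ybar/C$ to that of $\Ybar$. The null map
$$
R[2N] \to \widehat P_{hC} \to \widehat Q_{hC} \to R_{hC}[2N]
$$
is therefore $\pm\theta_M[2N]$.
\end{proof}

\begin{corollary}
\label{cor:vanishing}
The map $H_3(\G_{g,2}^\prol)\to H_3(S(\Zl))$ has finite image.
\end{corollary}

\begin{proof}
Suppose that $x\in H_3(G)$ is the image of an element of $\pi_3^s(G)$. Let
$y\in\Khat_3(A)$ be the image of that element under the representation
$M_N\otimes\Zl$. By Proposition~\ref{prop:lefschetz} and Lemma~\ref{lem:dennis},
$y$ satisfies the hypothesis of Lemma~\ref{lem:divisible}. Together with
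Proposition~\ref{prop:moriyama}, that lemma gives
$$
N(1-\ell^{-2})\,\reg_{H\otimes\Zl}(x) \in N^2\Zl.
$$
As $N$ is an arbitrary power of $\ell$, we get $\reg_{H\otimes\Zl}(x)=0$. Hence
$\reg_{H\otimes\Zl}$ vanishes on $H_3(G)$. By Lemma~\ref{lem:cocycle} it is
non-zero on $H_3(S(\Zl))$. That module is finitely generated of rank one, so the
kernel of the regulator on it is finite.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with $\G=\G_{g,2}$ and $m=1$. Set $G=\G^\prol$. The group $H^2(\G,\Q)$
is spanned by the Hodge class $\lambda$ and the Euler classes $\psi_1,\psi_2$ at
the marked points; this theorem of Harer holds for all $g\ge 3$ \cite{ac}. The
$\psi_i$ come from $H^2_\cts(G,\Zl)$, because $\G_{g,\vec 2}^\prol$ is a central
extension of $G$ by $\Z_\ell^2$ \cite[Prop.~3.3]{hm}. So does $(8g+4)\lambda$.
Indeed, by a result of Morita recalled in \cite[\S6.2]{hm}, it is the pullback
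along a homomorphism $\G_g\to S(\Z)\ltimes(\Lambda^3H/H)$ of the Heisenberg
extension defined by an invariant bilinear form, and that extension makes sense
over $\Zl$. It follows that $H_2(\G)\to H_2(G)$ has finite kernel.

By (\ref{eq:hs}), the image of $H_3(G)$ has finite index in $\Ht_2(\G)_G$. By
Theorem~\ref{thm:symplectic}, the map $\Ht_2(\G)\to\Ht_2(S(\Z))$ factors through
$\Ht_2(\G)_G$. Corollary~\ref{cor:vanishing} and the naturality of (\ref{eq:hs})
show that its image is finite. Since $\Ht_2(S(\Z))$ is torsion free, this map is
zero. So $\partial : \Ht_2(S(\Z))\to\K_{g,2}$ is an isomorphism, by
Proposition~\ref{prop:boundary}.

The kernel of $T_{g,j+1}^\prol\to T_{g,j}^\prol$ injects into $\G_{g,j+1}^\prol$
\cite[Props.~3.1 and 3.2]{hm}. Hence the maps $\K_{g,2}\to\K_{g,1}\to\K_g$ are
injective, and so is $\partial : \Ht_2(S(\Z))\to\K_g$. For any $n$ and $r$, this
map factors through the surjection $\partial : \Ht_2(S(\Z))\to\K_{g,n,\vec r}$,
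which is thus an isomorphism. It is equivariant for conjugation by
$\G_{g,n,\vec r}$. By Theorem~\ref{thm:symplectic},
$\K_{g,n,\vec r}\cong\Z_\ell^2$ with trivial action.

Finally, $\K_{g,n,\vec r}[m]$ is a subgroup of $\K_{g,n,\vec r}$, by the
functoriality of relative completion. By Proposition~\ref{prop:boundary} it is
the image of $\Ht_2(S(\Z)[m])$. By the last assertion of
Theorem~\ref{thm:symplectic}, this image is all of $\K_{g,n,\vec r}$. \qed

\subsection{Proof of Theorem~\ref{thm:vanishing}}

Since $\partial$ is injective, the map $\Ht_2(\G_{g,n,\vec r})\to\Ht_2(S(\Z))$ is
zero. By the naturality of (\ref{eq:hs}), the image of
$H_3(\G_{g,n,\vec r}^\prol)$ lies in the kernel of
$H_3(S(\Zl))\to\Ht_2(S(\Z))$. This kernel is finite by
Theorem~\ref{thm:symplectic}. \qed

\subsection{Proof of Corollary~\ref{cor:torsion}}

If $T$ were $\ell$-regular, $\K=\K_{g,n,\vec r}$ would be isomorphic to $\Zl$ by
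\cite[Thm.~1]{hm}. This proves the first assertion.

Denote the unipotent completion of $T$ by $T^\un$. The continuous homomorphism
$T^\prol\to T^\un(\Ql)$ takes $\K$ into the kernel of the map to the relative
unipotent completion of $\G_{g,n,\vec r}$. By a theorem of Hain, that kernel is
$\Ql$; see \cite[Thm.~4.4 and \S6.1]{hm}. A compact subgroup of $\Ql$ has rank at
most one. So $\K$ contains an element $z$ of infinite order that is trivial in
$T^\un(\Ql)$.

For a finitely generated nilpotent group $\Pi$, the kernel of
$\Pi^\prol\to\Pi^\un(\Ql)$ is the $\ell$-primary torsion subgroup of $\Pi$. The
image $z_k$ of $z$ in $(T/L^kT)^\prol$ is therefore an element of $T/L^kT$ of
$\ell$-power order. It is fixed by $\G_{g,n,\vec r}$, by Theorem~\ref{thm:main}.
Since $T^\prol=\varprojlim_k(T/L^kT)^\prol$, the order of $z_k$ tends to infinity
with $k$. Multiplying suitable powers of these elements, for the primes that
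divide $e$, gives the second assertion. Whenever the order of $z_{k+1}$ exceeds
that of $z_k$, the subgroup of order $\ell$ of $\langle z_{k+1}\rangle$ lies in
$L^kT/L^{k+1}T$. This gives the third. \qed

\end{document}
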